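# Fidelity freeze for random matrix models with deleted diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of the fidelity freezes if the perturbation has no diagonal elements in the eigenbasis of the unperturbed Hamiltonian. Three random matrix models of this effect are in use. An exact solution has been available for only one of them, the imaginary antisymmetric perturbation, because the other two lack the invariance required by the supersymmetry method. We calculate the fidelity amplitude exactly for all three, at all times and perturbation strengths. The unperturbed Hamiltonian is taken from the Gaussian orthogonal or unitary ensemble, and the real, imaginary and diagonal parts of the Gaussian perturbation may have arbitrary variances. The result is an explicit integral over the solution of a scalar Volterra equation. It shows that the real and the imaginary off-diagonal perturbation are inequivalent, although their freeze ends according to the same law. In the unitary case it gives the long-time decay uniformly in the perturbation strength, and it shows that deleting the diagonal enhances the revival at the Heisenberg time by a factor $e$.

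## I. Introduction

Peres [1] proposed to measure the stability of quantum motion by the overlap of two states evolving under slightly different Hamiltonians. Gorin, Prosen and Seligman [2] calculated the random matrix average of this fidelity amplitude in linear response. Stöckmann and Schäfer [3] obtained it exactly for the Gaussian orthogonal (GOE) and unitary (GUE) ensembles, and found a partial revival at the Heisenberg time.

Prosen and Žnidarič [4] discovered that the decay nearly stops if the diagonal of the perturbation vanishes in the unperturbed eigenbasis. Gorin *et al.* [5] formulated three random matrix models for this freeze:

- (i) a GOE Hamiltonian with an imaginary antisymmetric perturbation;
- (ii) a GOE Hamiltonian with a GOE perturbation whose diagonal is deleted;
- (iii) a GUE Hamiltonian with a GUE perturbation whose diagonal is deleted.

The last two describe the mean-field situation, in which the diagonal has been absorbed into the unperturbed Hamiltonian.

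Stöckmann and Kohler [6] solved model (i), and pointed out that their technique does not apply to a deleted diagonal. Exact results were later obtained for further ways of breaking time-reversal symmetry [7], for perturbations with a prescribed spectrum [8], and for Poisson spectra with invariant perturbations [9]. All of them use the invariance of an ensemble under a change of basis. To our knowledge, models (ii) and (iii) have been treated only perturbatively and numerically [5,10].

In the present work the invariance requirement is removed. We first average over the perturbation at fixed unperturbed levels, and express the result through the times which the system spends in these levels. In this representation a change of the diagonal variance only multiplies each level by a Gaussian factor. Since the times are positive, the remaining average over the levels has a triangular structure and can be summed to all orders. Neither anticommuting variables nor a saddle point approximation in the matrix size are needed.

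Several ingredients have predecessors. Representations by occupation times are known for Markov chains [11]. For a GUE perturbation, our average at fixed levels is the time-domain form of the formula of Brézin and Hikami [12]. Related supersymmetric integrals for the GOE appear in Refs. [9,13].

## II. The linear response approximation

Let $H_\lambda=H_0+\lambda V$ and $\epsilon=4\pi^2\lambda^2>0$. We take $H_0$ from the $N\times N$ GOE ($\beta=1$) or GUE ($\beta=2$), with joint eigenvalue density proportional to
$$\prod_{j<l}|E_j-E_l|^\beta\prod_j e^{-\beta\pi^2E_j^2/4N}.$$
The mean level spacing at the band centre is then one, and the time $\tau>0$ is measured in units of the Heisenberg time. The fidelity amplitude at the band centre is
$$
f_\epsilon(\tau)=\lim_{N\to\infty}\left\langle{\rm tr}\left[\chi(H_0)\,e^{2\pi iH_\lambda\tau}e^{-2\pi iH_0\tau}\right]\right\rangle . \tag{1}
$$
Here $\chi$ is a continuous energy window with compact support and unit integral. We shall show that the limit exists and is independent of $\chi$.

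In the eigenbasis of $H_0$, the Hermitian matrix $V$ has centred Gaussian elements $V_{jl}$, $j\le l$. They are independent of each other and of the levels, with
$$
\langle|V_{jl}|^2\rangle=1,\qquad\langle V_{jl}^2\rangle=\gamma\quad(j\ne l),\qquad\langle V_{jj}^2\rangle=d . \tag{2}
$$
The parameters $-1\le\gamma\le1$ and $d\ge0$ are arbitrary. The ensemble is orthogonally invariant only for $d=1+\gamma$. Models (i), (ii) and (iii) correspond to $(\beta,\gamma,d)=(1,-1,0)$, $(1,1,0)$ and $(2,0,0)$.

Linear response gives [2,5]
$$
f_\epsilon(\tau)\approx1-\epsilon\left[\frac{d\,\tau^2}{2}+\frac\tau2-\int_0^\tau(\tau-t)\,b_2(t)\,dt\right], \tag{3}
$$
where $b_2$ is the two-point form factor. For $d=0$ the bracket saturates for the GUE and grows logarithmically for the GOE. This is the freeze.

For weak perturbations and much longer times, Ref. [5] kept only the second-order level shifts. The known distribution of level curvatures [14] then yields
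$$
f_\epsilon(\tau)\approx\begin{cases}\theta K_1(\theta)&\text{for (i) and (ii)},\\ (1+\theta)e^{-\theta}&\text{for (iii)},\end{cases}\qquad\theta=\frac{\epsilon\tau}{2}. \tag{4}
$$
Neither approximation is used below.

## III. The perturbation with arbitrary diagonal

In this section $N$ and the levels are fixed. Put $A=2\pi H_0$ and $W=2\pi\lambda V$. We begin with $0<\gamma\le1$ and $d=1+\gamma$, so that
$$\langle W_{jl}W_{mn}\rangle=\epsilon(\delta_{jn}\delta_{lm}+\gamma\,\delta_{jm}\delta_{ln}).$$
For $M=p-iA-iW$ with ${\rm Re}\,p>0$, consider
$$
Z(p,\omega)=\left\langle\frac{\det(M+\omega)}{\det M}\right\rangle_V=\int d[\psi]\left\langle\det(M+\omega)\,e^{-\psi^\dagger M\psi}\right\rangle_V , \tag{5}
$$
where $d[\psi]=\prod_l d^2\psi_l/\pi$. The function $Z-1$ is the Laplace transform of a function $\check Z(\tau,\omega)$, and
$$\partial_\omega\check Z(\tau,0)=\langle{\rm tr}\,e^{2\pi iH_\lambda\tau}\rangle_V .$$
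A check always denotes the inverse Laplace transform at $\tau>0$.

Completing the square in $W$ replaces $e^{i\psi^\dagger W\psi}$ by $\exp[-\frac\epsilon2(|\psi|^4+\gamma|\psi^T\psi|^2)]$. It also shifts $W$ in the determinant by $i\epsilon(\psi\psi^\dagger+\gamma\psi^*\psi^T)$.

For the remaining average we use, for any matrix $B$,
$$
\langle\det(B-iW)\rangle_V=\langle\det(B+y)\rangle_y , \tag{6}
$$
where $y$ is a real centred Gaussian of variance $\epsilon$. To see this, write $\partial_{jl}=\partial/\partial B_{jl}$. The left-hand side is $\exp[-\frac\epsilon2\sum_{jl}(\partial_{jl}\partial_{lj}+\gamma\partial_{jl}^2)]\det B$. The operators $\partial_{jl}^2$ and $\partial_{jl}\partial_{lj}+\partial_{jj}\partial_{ll}$ annihilate $\det B$. The exponent may therefore be replaced by $\frac\epsilon2(\sum_j\partial_{jj})^2$, which gives Eq. (6).

Next we decouple $|\psi^T\psi|^2$ by a complex Gaussian variable and absorb its phase into $\psi$. Its modulus $w$ has the density $(w/\gamma\epsilon)e^{-w^2/2\gamma\epsilon}$. With the polynomial $\Pi(p)=\det(p-iA+\epsilon\psi\psi^\dagger+\gamma\epsilon\psi^*\psi^T)$ we obtain
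$$
Z=\left\langle\int d[\psi]\,e^{-p|\psi|^2-\frac\epsilon2|\psi|^4}\,e^{i\psi^\dagger A\psi+iw\,{\rm Re}\,\psi^T\psi}\,\Pi(p+\omega+y)\right\rangle_{w,y}. \tag{7}
$$
In polar coordinates this is a Laplace integral over $\tau=|\psi|^2$. Upon inversion, the argument $p$ of $\Pi$ becomes $\partial_\tau$. For every polynomial $P$ and smooth function $v$,
$$
\left\langle P(\partial_\tau+\omega+y)\right\rangle_y\,e^{-\epsilon\tau^2/2}v(\tau)=e^{-\epsilon\tau^2/2}\left[P(\partial_\tau-h)v(\tau)\right]_{h=\epsilon\tau-\omega}, \tag{8}
$$
as one verifies on the generating function $P(p)=e^{cp}$. Hence $\check Z=e^{-\epsilon\tau^2/2}\langle\check Y(\tau)\rangle_w$, where
$$
Y(p)=\int d[\psi]\,e^{-\psi^\dagger(p-iA)\psi+iw\,{\rm Re}\,\psi^T\psi}\,\Pi(p-h). \tag{9}
$$
The inversion is done at fixed $h$, and $h=\epsilon\tau-\omega$ is inserted afterwards.

The Gaussian integral (9) is evaluated in Appendix A, with the result
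$$
\langle\check Y\rangle_w=(h-\epsilon\tau)\left\langle\left[\frac{h-\gamma\epsilon\tau}{R}+\frac{2\gamma\epsilon h}{R^2}\right]\check D\right\rangle_w,\qquad D=\prod_l\frac{p_l-h}{\sqrt{p_l^2+w^2}} . \tag{10}
$$
Here $R=h^2+w^2$ and $p_l=p-2\pi iE_l$. The prefactor equals $-\omega$, so the derivative at $\omega=0$ can be read off. Each factor of $D$ is the Laplace transform of $\delta(s)-[hJ_0(ws)+wJ_1(ws)]e^{2\pi iE_ls}$.

From now on we put
$$
h=\epsilon\tau,\qquad\kappa=\tfrac\epsilon2(1+\gamma-d),\qquad k(s)=e^{\kappa s^2}\left[hJ_0(ws)+wJ_1(ws)\right]. \tag{11}
$$
So far $\kappa=0$. Note that $k$ is an entire function of $w^2$. For such functions $G$ we define
$$
\langle\!\langle G\rangle\!\rangle=\int_0^{\infty e^{i\pi/4}}d\xi\,e^{-\xi}\left[\frac{1-\gamma}{h^2+w^2}+\frac{2\gamma\epsilon}{(h^2+w^2)^2}\right]G,\qquad w^2=2\gamma\epsilon\xi . \tag{12}
$$
All $G$ that occur are bounded by $e^{C(1+|w|)}$. For $\gamma\ge0$ the ray may therefore be turned to the real axis, which restores the average over $w$. Expanding the product $D$ gives
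$$
\left\langle{\rm tr}\,e^{2\pi iH_\lambda\tau}\right\rangle_V=h\,e^{-\epsilon\tau^2/2}\Big\langle\!\Big\langle\sum_{S\ne\emptyset}(-1)^{|S|-1}\int_S\ \prod_{l\in S}k(s_l)\,e^{2\pi iE_ls_l}\Big\rangle\!\Big\rangle . \tag{13}
$$
The sum runs over sets $S$ of levels, and $\int_S$ denotes integration over $s_l\ge0$ with the measure $\delta(\tau-\sum_{l\in S}s_l)\prod_{l\in S}ds_l$.

Equation (13) holds in fact for all $d$ and $\gamma$. For $d>1+\gamma$, the excess variance is equivalent to independent Gaussian shifts of the $E_l$. Averaging over them multiplies $e^{2\pi iE_ls_l}$ by $e^{\kappa s_l^2}$, as anticipated in Eq. (11).

The remaining values follow by analytic continuation. The left-hand side is entire in $(\gamma,d)$, because the term of order $2n$ of its Dyson series is a polynomial bounded by $C^n(2n-1)!!/(2n)!$ on compact sets. The right-hand side is entire in $d$, and analytic in $\gamma$ off the closed ray $\arg\gamma=3\pi/4$. This extends the identity to all $d\ge0$ and to $-1\le\gamma<0$. The case $\gamma=0$ follows by continuity.

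For $N=1$, Eq. (13) reduces to
$$
h\,e^{-\epsilon\tau^2/2}\langle\!\langle k(\tau)\rangle\!\rangle=e^{-\epsilon d\,\tau^2/2}. \tag{14}
$$

## IV. Average over the unperturbed spectrum

The diagonal element $(e^{2\pi iH_\lambda\tau})_{jj}$ is obtained by applying $(2\pi i\tau)^{-1}\partial/\partial E_j$ to the trace. Thus the average in Eq. (1) equals $\epsilon e^{-\epsilon\tau^2/2}\langle\!\langle F_N\rangle\!\rangle$, with
$$
F_N=\Big\langle\sum_j\chi(E_j)e^{-2\pi iE_j\tau}\sum_{S\ni j}(-1)^{|S|-1}\int_S s_j\prod_{l\in S}k(s_l)e^{2\pi iE_ls_l}\Big\rangle_{H_0}. \tag{15}
$$
Only the values of $k$ on $[0,\tau]$ enter, so we may cut $k$ off smoothly between $\tau$ and $\tau+1$. We choose $\eta$ so large that $\int_0^\infty|k(s)|e^{-\eta s}ds\le1/4$, and define
$$
\begin{aligned}
\varphi_u(x)&=\int_0^\infty k(s)\,e^{-\eta s+2\pi i(x+u)s}\,ds,\\
g_u(x)&=\chi(x)\,e^{\eta\tau-2\pi i(x+u)\tau}\int_0^\infty s\,k(s)\,e^{-\eta s+2\pi i(x+u)s}\,ds .
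\end{aligned} \tag{16}
$$
Fourier transformation turns the convolutions in Eq. (15) into products:
$$
F_N=\int du\,\Big\langle\sum_jg_u(E_j)\prod_{l\ne j}\left[1-\varphi_u(E_l)\right]\Big\rangle_{H_0}. \tag{17}
$$
Appendix B shows that $N\to\infty$ may be taken under the integrals over $u$ and $\xi$. It also shows that the limit may be computed with the infinite GOE or GUE level sequence, restricting $\varphi_u$ to $[-L,L]$ and letting $L\to\infty$ at the end.

The cluster functions of these sequences are known [15,16]. The $n$-level function is the sum of
$${\rm tr}_0\left[\sigma(x_1-x_2)\,\sigma(x_2-x_3)\cdots\sigma(x_n-x_1)\right]$$
over the $(n-1)!$ cyclic orderings of the arguments.

For the GUE, $\sigma$ is the scalar $\sigma_0(x)=\sin(\pi x)/\pi x$. For the GOE it is a $2\times2$ matrix, and ${\rm tr}_0$ is half the trace. Its diagonal elements are $\sigma_0$, and its off-diagonal elements are $\sigma_0'(x)$ and $\int_0^x\sigma_0-\frac12{\rm sgn}\,x$.

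We write $\sigma(x)=\int\hat\sigma(q)e^{2\pi iqx}dq$ and let $\Theta$ be the indicator function of $|q|<\frac12$. After a constant similarity transformation,
$$
\hat\sigma=\Theta\quad({\rm GUE}),\qquad\hat\sigma=\begin{pmatrix}\Theta&q\Theta\\(\Theta-1)/q&\Theta\end{pmatrix}\quad({\rm GOE}). \tag{18}
$$
In both cases $\hat\sigma$ is square integrable and $\|\hat\sigma(q)\|\le2$.

Let $\varphi$ denote multiplication by the restricted $\varphi_u$. Then $\sigma\varphi$ is a Hilbert–Schmidt operator of operator norm at most $1/2$, and the cluster expansion converges:
$$
\ln\Big\langle\prod_l[1-\varphi(E_l)]\Big\rangle=-\int\varphi\,dx-\sum_{n\ge2}\frac1n{\rm Tr}(\sigma\varphi)^n . \tag{19}
$$
The operator trace Tr includes ${\rm tr}_0$. Differentiating in the direction $-g_u$, we find that the average in Eq. (17) is
$$
\Big\langle\prod_l[1-\varphi(E_l)]\Big\rangle\Big\{\int g_u\,dx+\sum_{n\ge1}{\rm Tr}\left[\sigma g_u(\sigma\varphi)^n\right]\Big\}. \tag{20}
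$$

For $L\to\infty$ the operator $\sigma\varphi$ converges in Hilbert–Schmidt norm, so the limit may be taken term by term. By Dirichlet's integral, $\int\varphi\,dx\to k(0)/2=h/2$.

In Fourier space the kernel of $\sigma\varphi_u$ is supported on $q>q'$, since only positive times occur in Eq. (16). *All traces in Eq. (19) therefore vanish.* The first factor of Eq. (20) becomes $e^{-h/2}$.

The traces in Eq. (20) survive, because $g_u$ can lower $q$. We define
$$
c_n(s_1,\dots,s_n)=\int dq_0\,{\rm tr}_0\left[\hat\sigma(q_n)\cdots\hat\sigma(q_0)\right],\qquad q_i=q_0+s_1+\dots+s_i, \tag{21}
$$
which is bounded by $C2^n$, and
$$
b(t)=\sum_{n\ge1}\int_{s_i\ge0}d^ns\;\delta\Big(t-\sum_is_i\Big)\,c_n(s_1,\dots,s_n)\prod_{i=1}^nk(s_i). \tag{22}
$$
The braces in Eq. (20) then equal $\int dx\,g_u(x)\,[1+\int_0^\infty b(t)e^{-\eta t+2\pi i(x+u)t}dt]$. The $u$ integral is a Fourier inversion, and the $x$ integral gives $\int\chi=1$. Hence
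$$
\lim_{N\to\infty}F_N=e^{-h/2}\left[\tau k(\tau)+\int_0^\tau(\tau-t)\,k(\tau-t)\,b(t)\,dt\right]. \tag{23}
$$

## V. Summation of the cluster series

Let $*$ denote convolution on the half line. The sum $r=k+k*k+\dots$ converges uniformly on finite intervals. It is the unique solution of the Volterra equation
$$
r(t)=k(t)+\int_0^tk(t-s)\,r(s)\,ds . \tag{24}
$$
We also need $r_2=2r+r*r$, which satisfies $\delta+r_2=\sum_{n\ge1}n\,k^{*(n-1)}$.

For the GUE all $q_i$ must lie in $(-\frac12,\frac12)$. Thus $c_n=(1-t)_+=\max(1-t,0)$, and
$$
b(t)=(1-t)_+\,r(t)\qquad({\rm GUE}). \tag{25}
$$

For the GOE we use the matrix units $e_{12}$ and $e_{21}$. Inside the interval $\hat\sigma=1+qe_{12}$, and outside it $\hat\sigma=-e_{21}/q$. There are three cases.

1. All $q_i$ are inside. This contributes Eq. (25) again.
2. At least two are outside. Since the $q_i$ increase, two of these are cyclic neighbours in the trace, which vanishes because $e_{21}^2=0$.
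3. Only $q_n$, or only $q_0$, is outside. The reflection $q_i\to-q_{n-i}$ shows that both possibilities contribute equally to Eq. (22). Together they amount to the weight $-(q_0+\dots+q_{n-1})/q_n$, with $q_n$ outside.

In the third case put $z=s_1+\dots+s_{n-1}$. The conditions on $q_0$ are $q_0>-\frac12$ and $q_0+z<\frac12<q_0+t$. They are symmetric in $s_1,\dots,s_{n-1}$, and symmetrization replaces $q_0+\dots+q_{n-1}$ by $n(q_0+z/2)$. The sum over $n$ then produces $\delta+r_2$. With $m=\min(t,1)$ we obtain
$$
b(t)=(1-t)_+\,r(t)-k(t)\,\ell(t,0)-\int_0^m r_2(z)\,k(t-z)\,\ell(t,z)\,dz\qquad({\rm GOE}), \tag{26}
$$
where
$$
\ell(t,z)=\int_{1/2-m}^{1/2-z}\frac{q+z/2}{q+t}\,dq=m-z-\Big(t-\frac z2\Big)\ln\frac{2t+1-2z}{2t+1-2m}. \tag{27}
$$
The function $\ell$ is bounded, and it is $O(t^{-2})$ for large $t$, uniformly in $z$.

## VI. Result and discussion

Equations (14) and (23) give the final result. For all $\epsilon,\tau>0$, $-1\le\gamma\le1$ and $d\ge0$,
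$$
\boxed{\;f_\epsilon(\tau)=e^{-\frac\epsilon2(\tau+d\,\tau^2)}+\epsilon\,e^{-\frac\epsilon2\tau(\tau+1)}\int_0^\tau(\tau-t)\,\langle\!\langle k(\tau-t)\,b(t)\rangle\!\rangle\,dt\;} \tag{28}
$$
The kernel $k$ and the single integral $\langle\!\langle\cdot\rangle\!\rangle$ are defined in Eqs. (11) and (12). The function $b$ is given by Eq. (25) for the GUE and by Eq. (26) for the GOE.

For model (i), Eq. (28) is a second representation of the function calculated in Ref. [6]. We have not transformed it into the double integral given there. We now turn to the two models that were unsolved.

### The GUE with deleted diagonal

For $\gamma=0$ we have $w=0$ and $\langle\!\langle G\rangle\!\rangle=G/h^2$. As a check, take $d=1$. Then $k=h$ and $r=he^{ht}$, and an integration by parts gives
$$
f_\epsilon(\tau)=\frac1\tau\int_0^{\min(\tau,1)}(1+\tau-2t)\,e^{-\frac\epsilon2\tau(1+\tau-2t)}\,dt, \tag{29}
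$$
which is the result of Ref. [3].

For $d=0$ we have $k(s)=he^{\epsilon s^2/2}$. Writing $r(t)=he^{ht}\rho(t)$, we obtain the solution of model (iii):
$$
f_\epsilon(\tau)=e^{-\epsilon\tau/2}\left[1+\epsilon\int_0^{\min(\tau,1)}(\tau-t)(1-t)\,e^{\epsilon t^2/2}\rho(t)\,dt\right]. \tag{30}
$$
Differentiating Eq. (24), multiplying by $e^{-ht}$ and integrating again gives
$$
\rho=1+\frac\Gamma h+\Gamma*\rho,\qquad\Gamma(t)=\epsilon h\int_0^ts\,e^{\epsilon s^2/2-hs}\,ds . \tag{31}
$$
For $s\le\tau$ the exponent is at most $-hs/2$, so that $0\le\Gamma\le4/\tau$. Gronwall's inequality then yields
$$
1\le\rho(t)\le\Big(1+\frac4{\epsilon\tau^2}\Big)e^{4t/\tau}.
$$
Consequently, for $\tau\ge1$,
$$
f_\epsilon(\tau)=e^{-\epsilon\tau/2}\left[1+\epsilon\tau\int_0^1(1-t)\,e^{\epsilon t^2/2}\,dt\right]\left[1+O(1/\tau)\right], \tag{32}
$$
*uniformly in $\epsilon$*. For $\epsilon\to0$ this proves the second line of Eq. (4). At every perturbation strength the decay is ultimately exponential, with exactly the golden-rule rate $\epsilon/2$. The freeze resides in the prefactor.

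The revival follows as well. For $\tau=1$ and $\epsilon\to\infty$, $\Gamma(t)$ tends boundedly to one for $t>0$. Equation (31) and Gronwall's inequality give $\rho(t)\to e^t$ uniformly on $[0,1]$. The integral (30) is dominated by its upper end, and
$$
f_\epsilon(1)\sim\frac{2e}{\epsilon^2}. \tag{33}
$$
Equation (29) gives $2/\epsilon^2$. Deleting only $N$ of the $N^2$ matrix elements thus enhances the revival by the factor $e$ in the limit of strong perturbation.

### The GOE with deleted diagonal

For model (ii), Eq. (28) becomes
$$
f_\epsilon(\tau)=e^{-\epsilon\tau/2}\left[1+2\epsilon\,e^{-\epsilon\tau^2/2}\int_0^\infty\frac{w\,e^{-w^2/2\epsilon}\,dw}{(\epsilon^2\tau^2+w^2)^2}\int_0^\tau(\tau-t)\,k(\tau-t)\,b(t)\,dt\right], \tag{34}
$$
with $k(s)=e^{\epsilon s^2}[\epsilon\tau J_0(ws)+wJ_1(ws)]$ and $b$ from Eq. (26). Appendix C shows that this tends to $\theta K_1(\theta)$ for $\epsilon\to0$ at fixed $\theta=\epsilon\tau/2$. The estimate (4) for the end of the freeze is therefore asymptotically exact for this model too.

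One might suspect that models (i) and (ii) have the same fidelity amplitude. Reference [5] found no significant numerical difference, and reported that the perturbation series agree up to sixth order. Equation (28) decides the question. Inserting Eq. (22), with $c_0=1$, we have
$$
f_\epsilon(\tau)=\epsilon\,e^{-\frac\epsilon2\tau(\tau+1)}\sum_{n\ge0}\int_{s_0+\dots+s_n=\tau}s_0\,c_n\,\langle\!\langle k(s_0)\cdots k(s_n)\rangle\!\rangle . \tag{35}
$$
We fix $\tau$ and $d=0$, and extract the part that is odd in $\gamma$. The brackets with $n=0,1$ are even. Indeed, they are determined by Eq. (13) for $N\le2$, where the change of basis $V_{12}\to iV_{12}$ reverses $\gamma$.

For the other brackets we integrate Eq. (12) by parts:
$$
\langle\!\langle G\rangle\!\rangle=\frac{G|_{w=0}}{h^2}+\gamma\int d\xi\,e^{-\xi}\,\frac{2\epsilon\,\partial G/\partial(w^2)-G}{h^2+w^2}. \tag{36}
$$
At $w^2=-h^2$ one has $\partial k(s)/\partial(w^2)=s\,k(s)/2h$. For the products in Eq. (35) the numerator therefore vanishes together with the denominator, and we may expand in $\epsilon$ under the integral.

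Put $x_i=s_i/\tau$, so that $k(s_i)=he^{\kappa s_i^2}[1+\gamma\xi x_i+O(\epsilon)]$. The $n$th bracket is $h^{n-1}[1+O(\epsilon)]$. The error constants grow at most geometrically with $n$, because $\prod_i(1+|\xi|x_i)\le2^{n+1}e^{|\xi|/2}$. Hence the terms with $n\ge3$ contribute $O(\epsilon^4)$ to the odd part.

For $n=2$, let $e_2=x_0x_1+x_0x_2+x_1x_2$ and $e_3=x_0x_1x_2$. Equation (36) gives
$$
\langle\!\langle k(s_0)k(s_1)k(s_2)\rangle\!\rangle=h\Big\{1+\frac{\epsilon\tau^2}2\left[1-2e_2+\gamma^2(3e_3-e_2)-2\gamma^3e_3\right]+O(\epsilon^2)\Big\}.
$$
It follows that
$$
f^{\rm(ii)}_\epsilon(\tau)-f^{\rm(i)}_\epsilon(\tau)=-2\epsilon^3\int_{s_0+s_1+s_2=\tau}s_0^2s_1s_2\,c_2(s_1,s_2)+O(\epsilon^4). \tag{37}
$$
For small $\tau$ we have $c_2\to1$, and the leading term is $-\epsilon^3\tau^6/180$. The two models therefore differ, beginning at order $\lambda^6$. The responsible process is a cycle through three levels, traversed twice in the same direction, which carries the weight $\langle(V_{jl}V_{lm}V_{mj})^2\rangle=\gamma^3$.

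In conclusion, the exact solvability of the fidelity freeze does not depend on the invariance of the perturbation. One formula covers all three models, together with the crossover to ordinary decay when the diagonal is only partly removed. The symplectic class and the average of the squared amplitude have not been treated here.

## Appendix A: Calculation of $\langle\check Y\rangle_w$

The matrix in $\Pi(p-h)$ is diagonal up to a term of rank two. Hence
$$
\Pi(p-h)=\prod_l(p_l-h)\,\left[(1+\epsilon X_0)(1+\gamma\epsilon X_0)-\gamma\epsilon^2X_+X_-\right], \tag{A1}
$$
where $X_0$, $X_+$ and $X_-$ are the sums over $l$ of $|\psi_l|^2$, $\psi_l^2$ and $\psi_l^{*2}$, each divided by $p_l-h$.

Put $\Delta_l=p_l^2+w^2$. The Gaussian weight in Eq. (9) has total mass $\prod_l\Delta_l^{-1/2}$. Its normalized second moments are $\langle|\psi_l|^2\rangle=p_l/\Delta_l$ and $\langle\psi_l^2\rangle=\langle\psi_l^{*2}\rangle=iw/\Delta_l$. Wick's theorem gives
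$$
Y=D\left[1+(1+\gamma)\epsilon\mu+\gamma\epsilon^2(\mu^2+w^2\nu^2-\vartheta)\right], \tag{A2}
$$
with
$$
\mu=\sum_l\frac{p_l}{(p_l-h)\Delta_l},\qquad\nu=\sum_l\frac1{(p_l-h)\Delta_l},\qquad\vartheta=\sum_l\frac1{(p_l-h)^2\Delta_l}.
$$

These sums can be expressed through derivatives of $D$. Let
$$U=\partial_p\ln D,\qquad T=-\frac1w\partial_w\ln D=\sum_l\frac1{\Delta_l},\qquad\Sigma=\sum_l\frac1{(p_l-h)^2}.$$
Partial fractions give
$$
R\mu=hU+w^2T,\qquad R\nu=U-hT,\qquad R\vartheta=\Sigma-\mu-h\nu .
$$
Moreover $(\partial_p^2+\partial_w^2)D=(U^2+w^2T^2-\Sigma)D$. Substitution into Eq. (A2) yields
$$
Y=D+(1+\gamma)\epsilon\,\frac{(h\partial_p-w\partial_w)D}R+\gamma\epsilon^2\left[\frac{\partial_p^2D}R+\frac{2h\,\partial_pD}{R^2}+\frac1w\partial_w\frac{w\,\partial_wD}R\right]. \tag{A3}
$$

Laplace inversion turns $\partial_p$ into $-\tau$. For real $w$, the function $\check D$ and its derivatives grow at most polynomially, and $R>0$. We may therefore integrate by parts in $w$:
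$$
\Big\langle\frac1w\partial_w\frac{w\,\partial_w\check D}R\Big\rangle_w=\frac1{\gamma\epsilon}\Big\langle\frac{w\,\partial_w\check D}R\Big\rangle_w,\qquad
\Big\langle\frac{w\,\partial_w\check D}R\Big\rangle_w=\Big\langle\Big(\frac{w^2}{\gamma\epsilon R}-\frac{2h^2}{R^2}\Big)\check D\Big\rangle_w .
$$
The total coefficient of $\check D$ becomes
$$
\frac{h^2-(1+\gamma)\epsilon\tau h+\gamma\epsilon^2\tau^2}R+\frac{2\gamma\epsilon h(h-\epsilon\tau)}{R^2},
$$
which factorizes as stated in Eq. (10).

## Appendix B: Calculation of the limit $N\to\infty$

We use three known facts.

1. In our units the GOE and GUE levels converge locally, in distribution, to the sequences described in Sec. IV [16].
2. The GUE levels form a determinantal process with a projection kernel, whose density is bounded uniformly in $N$ and $E$ [16].
3. Superpose independent orthogonal ensembles with $N$ and $N+1$ levels and the same Gaussian weight. The even-numbered levels are distributed as those of the $N$-level unitary ensemble with the squared weight [17].

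Let $\mathcal N(I)$ be the number of levels in an interval $I$. Let $v\ge0$ be a bounded function whose superlevel sets are intervals. Then, uniformly in $N$,
$$
\langle\mathcal N(I)\rangle+{\rm Var}\,\mathcal N(I)\le C(1+|I|),\qquad\Big\langle e^{\sum_lv(E_l)}\Big\rangle\le e^{C(1+\int v)}, \tag{B1}
$$
where the second constant depends only on $\max v$. For the GUE these bounds follow from fact 2, by Hadamard's inequality and ${\rm Var}\,\mathcal N\le\langle\mathcal N\rangle$. They carry over to the GOE by fact 3, because the two independent orthogonal counts add up to twice the unitary count, with an error of at most one.

*Domination.* Put $\Lambda=1+|w|$. In what follows the constants are independent of $N$, $L$, $u$ and $w$. The cut-off kernel satisfies $|k^{(n)}(s)|\le C\Lambda^{n+1}e^{\Lambda s}$ for $n\le2$. We can therefore take $\eta=C_0\Lambda$ with a large constant $C_0$. With $p=\eta-2\pi i(x+u)$, two integrations by parts give
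$$
\Big|\varphi_u(x)-\frac hp\Big|\le\frac{C\Lambda^2}{|p|^2},\qquad|g_u(x)|\le e^{\eta\tau}|\chi(x)|\,\frac{C\Lambda^2}{|p|^2}. \tag{B2}
$$
Since ${\rm Re}(h/p)>0$,
$$|1-\varphi_u|\le e^{-{\rm Re}\,\varphi_u+|\varphi_u|^2/2}\le e^{C\Lambda^2/|p|^2}.$$
The last exponent is uniformly bounded, its superlevel sets are intervals, and its integral over $x$ is $O(\Lambda)$.

By Eq. (B1) and Hölder's inequality, the random sum in Eq. (17) has root mean square at most $e^{C\Lambda}/(1+u^2)$. The same holds if $\varphi_u$ is restricted to $[-L,L]$. Since $\Lambda\le1+C|\xi|^{1/2}$, dominated convergence applies to the integrals over $u$ and $\xi$.

*Distant levels.* Now fix $u$ and $w$. For large $L$, Eq. (B2) gives
$$
\ln\prod_{|E_l|>L}[1-\varphi_u(E_l)]=-\frac{ih}{2\pi}\sum_{|E_l|>L}\frac1{E_l}+O\Big(\sum_{|E_l|>L}\frac1{E_l^2}\Big).
$$
The second sum has mean $O(1/L)$. The first equals
$$\int_L^\infty\left[\mathcal N\big((L,x)\big)-\mathcal N\big((-x,-L)\big)\right]\frac{dx}{x^2}.$$
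The integrand has mean zero by reflection symmetry, so by Eq. (B1) the integral has root mean square $O(L^{-1/2})$.

The product over distant levels thus tends to one in probability, uniformly in $N$. Together with the mean-square bound, this shows that restricting $\varphi_u$ changes the average by an amount that vanishes for $L\to\infty$, uniformly in $N$. At fixed $L$, fact 1 and the same bound give convergence for $N\to\infty$. This justifies the order of limits used in Sec. IV.

## Appendix C: Calculation of the end of the freeze for model (ii)

We keep $h=\epsilon\tau$ fixed and let $\epsilon\to0$. Equation (34) reads
$$
e^{h/2}f_\epsilon=1+\int_0^\tau\Phi(t)\,dt,\qquad\Phi(t)=\epsilon x\,e^{-\epsilon\tau^2/2}\langle\!\langle k(x)b(t)\rangle\!\rangle,\qquad x=\tau-t .
$$
Let $G$ be entire in $w^2$, with the growth stated below Eq. (12). Splitting the Bessel functions into Hankel functions and shifting the contour gives, for $0<c<h$,
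$$
\langle\!\langle k(X)G\rangle\!\rangle=e^{\epsilon X^2}\int_{{\rm Im}\,w=c}\frac{w\,e^{-w^2/2\epsilon}}{R^2}\left[hH_0^{(1)}(wX)+wH_1^{(1)}(wX)\right]G\,dw . \tag{C1}
$$

*A uniform bound.* By Eq. (26), $k(x)b(t)$ is built from products $k(x)k(y)G_0(z)$ with $x+y+z=\tau$, $0\le z\le1$, and $G_0=1$, $r$ or $r_2$. For the term with $r$ we take $y=0$. Let $X=\max(x,y)$ and $X'=\min(x,y)$, and apply Eq. (C1) with
$$c=\max\left[\epsilon(X-X')-\sqrt\epsilon,\ \sqrt\epsilon\right].$$
For small $\epsilon$ the following estimates hold on the contour:
$$
|R|\ge h\sqrt\epsilon,\qquad|H^{(1)}_{0,1}(wX)|\le\frac{Ce^{-cX}}{\sqrt{|w|X}},\qquad|J_{0,1}(wX')|\le e^{cX'},\qquad|G_0|\le e^{C(1+|w|)}.
$$
The exponents that are independent of ${\rm Re}\,w$ add up to
$$
-\frac\epsilon2\left[\tau^2-(X+X')^2\right]+\frac{[c-\epsilon(X-X')]^2}{2\epsilon}\le\frac12 .
$$
The factor $R^{-2}=O(1/\epsilon)$ is compensated by $X^{-1/2}=O(\sqrt\epsilon)$ and by the Gaussian width $\sqrt\epsilon$. Since $\epsilon x\le h$, the bounds on $\ell$ give $|\Phi(t)|\le C/(1+t^2)$.

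*The pointwise limit.* At fixed $t$ we use Eq. (C1) with $X=x$, $G=b(t)$ and $w=ih+\sqrt\epsilon\,\zeta$, where ${\rm Im}\,\zeta=-1$. The large-argument form of the Hankel functions gives
$$
\Phi(t)\to-\frac{e^{-ht}b(t)}{\sqrt{2\pi}}\int\frac{e^{-\zeta^2/2}}{\zeta^2}\,d\zeta=e^{-ht}b(t),
$$
where $b$ is now evaluated at $w=ih$ and $\kappa=0$. By dominated convergence, $e^{h/2}f_\epsilon\to1+\int_0^\infty e^{-ht}b(t)\,dt$.

*Evaluation.* Put $a(s)=e^{-hs}I_0(hs)$ and $\Psi(s)=a(s)+2h\int_0^sa$. Bessel's equation gives $h\int_0^sa=s\Psi'(s)$. The Laplace transform of $a$ is $[p(p+2h)]^{-1/2}$, from which
$$
e^{-hs}k=-a',\qquad e^{-hs}r=\Psi',\qquad e^{-hs}r_2=2h .
$$
The first term of Eq. (26) thus contributes $\int_0^1\Psi-1$.

In the other two terms we use the integral form of Eq. (27). We substitute $y=t-z$, $\alpha=\frac12-q-z$ and $v=y-\alpha$, and integrate over $0<z<1-\alpha$. Their contribution is
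$$
\int_0^\infty\frac{dv}{v+\frac12}\int_v^{v+1}a'(y)\,Q(y-v)\,dy,\qquad Q(\alpha)=\tfrac12-\alpha+\tfrac h2(1-\alpha)(1-3\alpha). \tag{C2}
$$
The inner integrand has the antiderivative $[Q(y-v)+y]\,a(y)-(y-2-3v)\,y\Psi'(y)$. Expression (C2) therefore equals
$$
\int_0^\infty\left[\Psi(v+1)-\Psi(v)-\Psi'(v)+\frac{a'(v)+ha(v)}{2v+1}\right]dv .
$$
Since $\Psi'$ vanishes at infinity, the first three terms integrate to $1-\int_0^1\Psi$. This cancels the first contribution.

Finally we integrate by parts and use $\int_0^\infty a(v)\,dv/(v+s)=e^{hs}K_0(hs)$:
$$
\lim_{\epsilon\to0}e^{h/2}f_\epsilon=1+\int_0^\infty\frac{a'+ha}{2v+1}\,dv=\frac12\,(h-\partial_s)\,e^{hs}K_0(hs)\Big|_{s=1/2}=\frac h2\,e^{h/2}K_1\Big(\frac h2\Big).
$$
With $\theta=h/2$ this is the first line of Eq. (4).
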